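\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Step}[2]{\par\medskip{\sl Step #1.~~#2}\par\medskip}
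\newcommand{\Final}{\par\medskip{\sl Final Step.}\par\medskip}

\begin{document}

\title{Induced characters and hypercenters in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a character of an arbitrary subgroup $H$ of a finite group $G$. We give a sharp lower bound for $[\gamma^G,\gamma^G]$ in terms of the action of the hypercenter of $H$ on the generalized Fitting subgroup of $G$. In particular, if $\gamma^G$ is irreducible, then this hypercenter centralizes every component of $G$. The proof does not use the classification of the finite simple groups. For nilpotent $H$, and using the classification, we find the exact minimum of $[\gamma^G,\gamma^G]$ over all groups with a given number of components.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a finite group $G$ is in a rather special position if one of its characters induces irreducibly to $G$. Riese \cite{R} showed that $H$ is then subnormal if it is abelian (see also \cite[Theorem 6.2]{NR}), and Riese and Schmid \cite{RS} showed that $\bZ(H)$ is subnormal if $H$ is a Sylow subgroup. The strongest result of this kind that we know of is due to Halasi, Mar\'oti, Navarro and Tiep \cite[Theorem A]{HMNT}: if $H$ is a maximal nilpotent subgroup, then it contains the generalized Fitting subgroup $\bF^*(G)$. Its proof depends on the classification of the finite simple groups. The part of it that concerns the Fitting subgroup $\bF(G)$ goes back to Navarro (see \cite[Theorem 5.1]{HMNT}).

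In this paper we remove both hypotheses of that theorem: $H$ need not be nilpotent, and the induced character need not be irreducible.

\medskip
Let $\bE(G)$ be the product of the components of $G$, so that $\bF^*(G)=\bF(G)\bE(G)$, and let $\bZ_\infty(H)$ be the hypercenter of $H$. Take a composition series of the nilpotent group $\bF^*(G)/\bE(G)$ as a group with operators $H$, and let $\ell(G,H)$ be the number of its factors on which $\bZ_\infty(H)$ acts non-trivially. By the Jordan--H\"older theorem, this does not depend on the series.

\begin{thmA}
Let $H$ be any subgroup of a finite group $G$, and let $\gamma$ be any character of $H$. Let $\ell=\ell(G,H)$, and let $m$ be the number of components of $G$ that are not centralized by $\bZ_\infty(H)$. Then
\[
[\gamma^G,\gamma^G]\ge(\ell+1)(m+1).
\]
For all $\ell,m\ge0$ there are examples in which equality holds.
\end{thmA}

\begin{corB}
If a character of a subgroup $H$ induces irreducibly to $G$, then $\bZ_\infty(H)$ centralizes $\bE(G)$, and $\bZ_\infty(H)\bF(G)$ is nilpotent.
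\end{corB}

\begin{proof}
Here $\ell=m=0$. So $Y=\bZ_\infty(H)$ centralizes $\bE(G)$ and all $H$-composition factors of $\bF(G)$. By coprime action, $\bO_{q'}(Y)$ centralizes $\bO_q(G)$ for every prime $q$. Hence $Y\bF(G)$ is the direct product of the $q$-groups $\bO_q(Y)\bO_q(G)$.
\end{proof}

If $H$ is nilpotent, then Corollary B says that $H\bF(G)$ is nilpotent and that $\bE(G)\le\bC_G(H)$. Mackey's criterion gives $\bC_G(H)\le H$, so $\bE(G)=1$. This is the theorem of Halasi, Mar\'oti, Navarro and Tiep. Since our proof of Theorem A does not use the classification, their theorem is independent of it as well. The same method shows that $\bZ(H)\le\bF(G)$ for every subgroup $H$ as in Corollary B (Theorem \ref{center}), which extends the results of Riese and Schmid to arbitrary subgroups.

\medskip
When $H$ is nilpotent, the dependence on the number of components becomes exponential, and we can determine it exactly. Define $b$ on prime powers by
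\[
b(1)=3,\qquad b(p^{k+1})=\frac{b(p^k)^p+(p-1)\,b(p^k)}{p}.
\]
Let $f(n)$ be the least value of $b(n_1)\cdots b(n_r)$ over all decompositions $n=n_1+\dots+n_r$ in which each $n_i\ge1$ is a power of $2$, $3$ or $5$. The first values are as follows.
\[
\begin{array}{@{}lcccccccccc@{}}
\toprule
n&0&1&2&3&4&5&6&7&8&9\\
\midrule
f(n)&1&3&6&11&21&51&121&231&231&451\\
\bottomrule
\end{array}
\]

\begin{thmC}
Let $G$ be a finite group with exactly $n$ components, let $H$ be a nilpotent subgroup of $G$, and let $\ell=\ell(G,H)$. Then every character $\gamma$ of $H$ satisfies
\[
[\gamma^G,\gamma^G]\ge(\ell+1)f(n).
\]
For all $\ell,n\ge0$ there are examples in which equality holds.
\end{thmC}

Thus, for nilpotent $H$, the condition $[\gamma^G,\gamma^G]\le2$ already forces $\bF^*(G)=\bF(G)$, and $2$ cannot be replaced by $3$. In general $[\gamma^G,\gamma^G]\ge\alpha^n$, where $\alpha=1.811\ldots$ is best possible (Remark \ref{growth}).

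The idea behind Theorem A is that the periodic points of the map $x\mapsto[x,z]$, for suitable $z\in\bZ_\infty(H)$, always give non-zero terms in Mackey's formula. This is explained in Section 2. The classification appears only in Section 3, which is needed for Theorem C alone. All groups in this paper are finite.

\section{Engel sinks}

Suppose that $z$ acts as an automorphism on a group $N$, and write $\partial(x)=[x,z]=x^{-1}x^z$ for $x\in N$. The set
\[
\cE_N(z)=\{x\in N\mid \partial^k(x)=x\text{ for some }k\ge1\}
\]
is the \emph{Engel sink} of $z$, in the terminology of Khukhro and Shumyatsky \cite{KS}. It contains $1$, it is permuted by $\partial$, and it equals $\partial^k(N)$ for all large $k$. In particular, it maps onto $\cE_{N/L}(z)$ whenever $L\trianglelefteq N$ is $z$-invariant. If $N$ is abelian and $\bC_N(z)=1$, then $\cE_N(z)=N$. We shall use Baer's theorem \cite[III.6.15]{Hu}: if $z\in G$ and $\cE_G(z)=\{1\}$, then $z\in\bF(G)$.

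\begin{lem}\label{key}
Let $H$ and $N$ be subgroups of $G$ such that $H$ normalizes $N$. Let $z\in\bZ_\infty(H)$ with $[z,H]\le\bC_G(N)$. Then $H$ acts on $\cE_N(z)$ by conjugation, and distinct elements of $\cE_N(z)$ lie in distinct right cosets of $H$.
\end{lem}

\begin{proof}
The actions of $z$ and of $H$ on $N$ commute, and this gives the first assertion. If $d\in H\cap N$, then $\partial(d)$ lies in $H\cap N$ and centralizes $N$. So for $x\in N$ we have
\[
\partial(dx)=\partial(d)^x\,\partial(x)=\partial(d)\,\partial(x),
\]
and by induction $\partial^k(dx)=\partial^k(d)\,\partial^k(x)$ for all $k$. Since $z\in\bZ_\infty(H)$, we have $\partial^k(d)=1$ for large $k$. If both $x$ and $dx$ lie in $\cE_N(z)$, where $\partial$ is injective, it follows that $dx=x$.
\end{proof}

Given $H\le G$, we call $g\in G$ \emph{good} if $g$ centralizes $H\cap H^g$. An element $h\in H$ lies in $H^g$ if and only if $g^h\in Hg$. So $g$ is good exactly when it is the only $H$-conjugate of $g$ in $Hg$.

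\begin{lem}\label{mackey}
If $\gamma$ is a character of $H\le G$, then $[\gamma^G,\gamma^G]$ is at least the number of double cosets of $H$ that contain a good element.
\end{lem}

\begin{proof}
By Mackey's formula, $[\gamma^G,\gamma^G]$ is the sum of the non-negative integers $[\gamma_{H\cap H^g},(\gamma^g)_{H\cap H^g}]$, where $g$ runs over any set of double coset representatives. If $g$ is good, then the two restrictions coincide, and the term is positive.
\end{proof}

\begin{thm}\label{center}
Let $\gamma$ be a character of $H\le G$, and let $z\in\bZ(H)$. Then $H$ has at most $[\gamma^G,\gamma^G]$ orbits on $\cE_G(z)$. In particular, if $\gamma^G$ is irreducible, then $\bZ(H)\le\bF(G)$.
\end{thm}

\begin{proof}
By Lemma \ref{key} with $N=G$, the elements of $\cE_G(z)$ are good, and two of them lie in the same double coset only if they are $H$-conjugate. Now apply Lemma \ref{mackey} and Baer's theorem.
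\end{proof}

\begin{rem}
Let $W\ne0$ be a finite-dimensional $H$-module over any field. Then Lemma \ref{mackey} holds with $\dim\End_G(W^G)$ in place of $[\gamma^G,\gamma^G]$, by the same proof. This lemma is the only place where characters enter the proofs of the inequality in Theorem A, of Corollary B and of Theorem \ref{center}. These results therefore hold in every characteristic, with ``irreducible'' read as ``absolutely irreducible''.

In Corollary B one cannot replace $\bZ_\infty(H)$ by $\bF(H)$, since the irreducible character of degree $8$ of $\PSL(2,7)$ is induced from a Borel subgroup. In the last assertion of Theorem \ref{center} one cannot replace $\bZ(H)$ by the second center, as a Sylow $2$-subgroup of $\Sym(4)$ shows.
\end{rem}

\section{Quasisimple groups}

For $\lambda\in\Irr(D)$, let $e_\lambda$ be the corresponding central idempotent of $\C D$. If a group $A$ acts on a vector space $V$, then $V^A$ is the space of fixed points. The following result accounts for the value $b(1)=3$.

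\begin{thm}\label{qs}
Let $X$ be quasisimple with center $Z$, and let $S=X/Z$, so that $S\le\Aut(X)\le\Aut(S)$. Let $A\le\Aut(X)$ be nilpotent, let $D/Z=A\cap S$, and let $\lambda\in\Irr(D)$ be $A$-invariant. Then $\dim(e_\lambda\C X)^A\ge3$.
\end{thm}

We take standard information on simple groups from \cite{ATLAS}. We also need the following estimate, which is established in \cite[Section 2, Steps 1--5]{HMNT}.

\begin{thm}\label{order}
Let $A$ be a nilpotent subgroup of an almost simple group $K$ with socle $S$. If $|K|<2|A|^2$, then $S$ is one of $\Alt(5)$, $\Alt(6)$, $\PSL(2,7)$, $\PSL(3,4)$, $\PSp(4,3)$ and $\PSU(4,3)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{qs}]
Let $t=\dim(e_\lambda\C X)^A$, and suppose that $t\le2$. Let $\nu\in\Irr(Z)$ lie under $\lambda$. Passing to $X/\ker\nu$ does not change $t$, so we may assume that $\nu$ is faithful. Then $A$ centralizes $Z$. Put $u=|A\cap S|$ and $v=|A:A\cap S|$, so that $v$ divides $|\Out(S)|$. Write $\lambda^X=\sum m_\theta\theta$, where $\theta$ runs over $\Irr(X|\nu)$.

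\Step{1}{We have $t\ge\frac1v\sum m_\theta^2\ge\lambda(1)^2|S|/(vu^2)$.}

The algebra $(e_\lambda\C X)^D$ is the direct sum of full matrix algebras of degrees $m_\theta$. The group $A/(A\cap S)$ acts on it by algebra automorphisms, and $t$ is the average of the traces of its elements. An element that stabilizes a summand acts on it as conjugation by a matrix $M$ of finite order, hence with trace $|\operatorname{tr}M|^2$. So all the traces are non-negative, and the identity element gives the first inequality. The second one is the Cauchy--Schwarz inequality, because $\sum m_\theta\theta(1)=\lambda(1)|S|/u$ and $\sum\theta(1)^2=|S|$.

\Step{2}{We have $|S|<2vu^2$. Hence $S$ is one of the six groups in Theorem \ref{order}.}

Otherwise $|S|=2vu^2$, $\lambda(1)=1$, and equality holds throughout Step 1. Then $m_\theta=\theta(1)/u$, so $u$ divides $\theta(1)$ for all $\theta\in\Irr(X|\nu)$. Let $r$ be a prime not dividing $|Z|$, and let $R$ be a Sylow $r$-subgroup of $X$. Then $(1_R\times\nu)^X$ has an irreducible constituent of $r'$-degree, so $r\nmid u$. Thus every prime divisor of $u$ divides $|Z|$.

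If $S$ is alternating, sporadic, the Tits group, or a group of Lie type with an exceptional multiplier, then $Z$ and $\Out(S)$ are $\{2,3\}$-groups. So $S$ is a $\{2,3\}$-group, which is impossible. In the remaining cases $S$ is of Lie type over a field of order $q=p^a$, and $p\nmid|Z|$. So $|S|_p\le2|\Out(S)|_p$. For $S=\PSL(2,q)$ with $q\ge7$ this gives $q\le2a$, and for the other groups it gives $\max\{q^2,8\}\le6a$. Both are false.

Therefore $|S|<2vu^2$, that is, $|AS|<2|A|^2$.

\Step{3}{$S$ is not $\PSL(2,7)$.}

Suppose that it is. Then $u\le8$, so $\lambda^X(1)\ge21$. Now $X$ is a quotient of $\operatorname{SL}(2,7)$, and its automorphisms are induced by $\operatorname{GL}(2,7)$, whose irreducible characters have degree at most $8$. By Clifford's theorem, the degrees in any $A$-orbit on $\Irr(X)$ add up to at most $8$. As $A/(A\cap S)$ is cyclic, and a matrix of degree $k$ has a centralizer of dimension at least $k$, the orbit of $\theta$ contributes at least $m_\theta$ to $t$. Hence $8t\ge21$, a contradiction.

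\Step{4}{$u$ is a power of an odd prime.}

First let $S=\PSp(4,3)$, of order $2^6\cdot3^4\cdot5$. Here $v\le2$, so $u>80$ by Step 2. The group $S$ has no elements of order $10$ or $15$, and its elements of order $6$ have centralizers of order at most $72$. So the nilpotent group $A\cap S$ has prime power order, and $u=81$.

The other four groups have no elements of order $15$, $21$ or $35$, so it is enough to show that $u$ is odd. Suppose not, and let $z\in\bZ(A)\cap S$ be an involution. Each of the four groups contains $\Alt(5)$ and has only one class of involutions. So $z$ inverts elements of orders $3$ and $5$ in $S$, and these lie in $\cE_S(z)$. It follows that $A$ has at least three orbits on $\cE_S(z)$, and hence on $\cE_X(z)$.

The subgroup $D\rtimes A$ of $X\rtimes A$ is nilpotent, because $Z$ is central in it and $(D/Z)\rtimes A$ embeds in $A\times A$. By Lemma \ref{key}, the elements of $\cE_X(z)$ lie in distinct right cosets of $D$. Multiplying the orbit sums by $e_\lambda$, we obtain three non-zero elements of $(e_\lambda\C X)^A$ with disjoint supports. This contradicts $t\le2$.

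\Final

By Step 2 we have $u^2>|S|/(2|\Out(S)|)$. With Step 4, this leaves the following possibilities.
\[
\begin{array}{@{}lccccc@{}}
\toprule
S&\Alt(5)&\Alt(6)&\PSL(3,4)&\PSp(4,3)&\PSU(4,3)\\
\midrule
|S|&60&360&20160&25920&3265920\\
|\Out(S)|&2&4&12&2&8\\
u&5&9&\text{none}&81&729\\
\bottomrule
\end{array}
\]
In each of the four surviving cases, $A\cap S$ is a Sylow subgroup of $S$ and $2u^2<|S|$. So $v>1$, and $v$ is even. As $A$ is nilpotent, an involution of $\Aut(S)$ centralizes this Sylow subgroup. The centralizer orders in \cite{ATLAS} show that there is no such involution.
\end{proof}

\section{Induction and wreath products}

For $R\le\Sym(n)$, let $\omega_t(R)$ be the number of orbits of $R$ on the maps $\{1,\dots,n\}\to\{1,\dots,t\}$. By the orbit-counting lemma and induction on $k$, a Sylow $p$-subgroup $R$ of $\Sym(p^k)$ has $\omega_3(R)=b(p^k)$. Note also that $f(n+n')\le f(n)f(n')$.

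\begin{lem}\label{colors}
If $R\le\Sym(n)$ is nilpotent, then $\omega_3(R)\ge f(n)$.
\end{lem}

\begin{proof}
Since $R$ lies in the direct product of its transitive constituents, we may assume that it is transitive. Then the Sylow $p$-subgroup of $R$ acts faithfully on each of its orbits, and these have size $n_p$, the $p$-part of $n$. If $n$ is a power of $p\in\{2,3,5\}$, then $R$ is a $p$-group, and $\omega_3(R)\ge b(n)\ge f(n)$.

In the other cases we use $\omega_3(R)\ge3^n/|R|$. If $n$ is $6$ or $7$, then $|R|=n$, and we have $3^6/6>121$ and $3^7/7>231$. So let $n\ge8$. We claim that
\[
|R|\le\prod_p p^{(n_p-1)/(p-1)}\le2^{n/2}.
\]
If $n$ is a power of a prime $p\ge7$, this holds because $7^{1/6}<\sqrt2$. Otherwise $n=rs$ with $r,s>1$ coprime, and $\sum_p(n_p-1)\le r+s-2\le n/2$. Thus $\omega_3(R)\ge\beta^n$, where $\beta=3/\sqrt2$. The table in the introduction shows that $f(j)\le\frac32\beta^j$ for $0\le j\le7$, and that $f(8)\le\frac23\beta^8$. Hence $f(n)\le\beta^n$ for all $n\ge8$.
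\end{proof}

\begin{lem}\label{wreath}
Let $\mu$ be a linear character of $L\le K$ such that $\mu^K$ is a sum of $t$ distinct irreducible characters. Let $R\le\Sym(n)$, $G=K\wr R$ and $H=L\wr R$. If $\gamma$ is the linear character of $H$ that extends $\mu\times\dots\times\mu$ and is trivial on $R$, then $[\gamma^G,\gamma^G]=\omega_t(R)$.
\end{lem}

\begin{proof}
If $V$ affords $\mu^K$, then $\gamma^G$ is afforded by $V^{\otimes n}$, with $R$ permuting the factors. Its endomorphism algebra is $(\End_K(V)^{\otimes n})^R$, and $\dim\End_K(V)=t$.
\end{proof}

\begin{lem}\label{sharp}
The bounds in Theorems A and C are attained for all values of the parameters.
\end{lem}

\begin{proof}
First let $\ell=0$. For Theorem A, take $K=\Sym(5)$, $L=\Sym(2)\times\Sym(3)$ and $\mu=\mathrm{sgn}\times1$. Then $\mu^K=\chi^{(4,1)}+\chi^{(3,1,1)}$, and Lemma \ref{wreath} with $R=\Sym(m)$ gives $[\gamma^G,\gamma^G]=m+1$. Here $\bF(G)=1$. The element of $L^m$ with all coordinates equal to $(1\,2)$ is central in $H$, and it centralizes none of the $m$ components.

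For Theorem C and each $p\in\{2,3,5\}$, we give an almost simple group $K$ and a linear character $\mu$ of a Sylow $p$-subgroup $L$ such that $\mu^K$ is a sum of three distinct irreducible characters.

\smallskip
{\it Case 1:} $p=2$. Take $K=\Sym(5)$ and $L\le\Sym(4)$, and choose $\mu$ with $\mu^{\Sym(4)}=\chi^{(3,1)}$. Then $\mu^K=\chi^{(4,1)}+\chi^{(3,2)}+\chi^{(3,1,1)}$.

\smallskip
{\it Case 2:} $p=3$. Take $S=\PSL(2,8)$ and $K=\Aut(S)=SL$. Let $\mu$ extend a character of order $3$ of the cyclic group $L\cap S$. Then $(\mu^K)_S$ is multiplicity-free, and its constituents have degrees $7,7,7,8,9,9,9$. They form three $K$-orbits.

\smallskip
{\it Case 3:} $p=5$. Take $K=\Alt(5)$ and $\mu\ne1$. The constituents of $\mu^K$ have degrees $3$, $4$ and $5$.

\smallskip
Apply Lemma \ref{wreath} with $R$ a Sylow $p$-subgroup of $\Sym(p^k)$. Then $H$ is a $p$-group, $G$ has $p^k$ components, $\bF(G)=1$, and $[\gamma^G,\gamma^G]=b(p^k)$. A suitable direct product of these examples attains $f(n)$.

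Finally let $\ell>0$, and put $V=\mathbb Z/3^\ell\mathbb Z$, $H_1=\Aut(V)$ and $G_1=V\rtimes H_1$. Then $H_1$ is abelian, $\bE(G_1)=1$ and $\ell(G_1,H_1)=\ell$. As $H_1$ has $\ell+1$ orbits on $V$, the character $\pi=(1_{H_1})^{G_1}$ has $[\pi,\pi]=\ell+1$. Now take the direct product with one of the examples above.
\end{proof}

\begin{rem}\label{growth}
By Fekete's lemma, $f(n)^{1/n}$ converges to its infimum $\alpha$. This is the least of the limits $\alpha_p$ of the decreasing sequences $b(p^k)^{1/p^k}$, for $p\in\{2,3,5\}$. The recursion shows that $(b(p^k)/p^{1/(p-1)})^{1/p^k}$ increases with $k$, and that $((b(2^k)+1)/2)^{1/2^k}$ decreases. So $\alpha_3>1.85$ and $\alpha_5>2$. Since $b(16)=26796$, we also have $13398\le\alpha_2^{16}\le13398.5$. Hence $\alpha=\alpha_2=1.811\ldots$.
\end{rem}

\section{Proof of Theorem A}

By Lemma \ref{sharp}, only the inequality remains to be proved. Write $Y=\bZ_\infty(H)$, $E=\bE(G)$ and $F=\bF(G)$. Then $[E,F]=1$, and $Z=\bZ(E)=E\cap F$ is central in $EF$. Define the $H$-invariant subgroup
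\[
Z_0=\prod_q\,[\bO_q(Z),\bO_{q'}(Y)],
\]
where $q$ runs over the primes.

\Step{1}{We have $H\cap Z_0=1$, and $\cE_Z(z)\subseteq Z_0$ for all $z\in Y$.}

The normal $q$-subgroup $H\cap\bO_q(Z)$ of $H$ is centralized by $\bO_{q'}(Y)$. By coprime action on an abelian group, it meets $[\bO_q(Z),\bO_{q'}(Y)]$ trivially. Also, $z$ induces an automorphism of $q$-power order on the Sylow $q$-subgroup of $Z/Z_0$, so $\cE_{Z/Z_0}(z)=\{1\}$.

\Step{2}{Let $(U,U_1)$ be $(E,F)$ or $(F,E)$. Let $N\le U$ be $H$-invariant, and let $z\in Y$ with $[z,H]\le\bC_G(N)$. If $x,x'\in\cE_N(z)$ and $x'\in HU_1x$, then $x'\in Z_0x$.}

Lemma \ref{key}, applied in $G/U_1$, gives $x'=cx$ with $c\in N\cap U_1\le Z$. As $Z$ centralizes $N$, we have $\partial^k(x')=\partial^k(c)\,\partial^k(x)$ for all $k$. Taking $k$ to be a common period of $x$ and $x'$, we get $\partial^k(c)=c$. So $c\in Z_0$ by Step 1.

\Step{3}{There is a set $\mathcal A$ of $\ell+1$ elements of $F$, lying in distinct double cosets of $HE$, with the following property: if $x\in\mathcal A$, $h\in H$ and $x^h\in HEx$, then $x^h\in Z_0x$.}

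Let $Z=F_0\trianglelefteq F_1\trianglelefteq\dots\trianglelefteq F_s=F$ correspond to an $H$-composition series of $F/Z\cong EF/E$. Let $V=F_i/F_{i-1}$ be one of the $\ell$ factors not centralized by $Y$. It is an irreducible $H$-module in some characteristic $q$. Thus $\bO_q(Y)$ acts trivially on $V$, and $Q=\bO_{q'}(Y)$ does not.

Choose $N$ minimal among the $H$-invariant subgroups with $NF_{i-1}=F_i$. As $F$ is nilpotent, $N$ is a $q$-group. Since $\bC_Q(N)<Q\le\bZ_\infty(H)$, there is $z\in Q\setminus\bC_Q(N)$ with $[z,H]\le\bC_Q(N)$. Now $\bC_N(z)$ is a proper $H$-invariant subgroup of $N$, so its image in $V$ is a proper submodule, and hence is trivial. By coprime action $\bC_V(z)=1$, and so $\cE_V(z)=V$. We may therefore choose $x_i\in\cE_N(z)\setminus F_{i-1}$.

We claim that $x_i\notin HEF_{i-1}$. Otherwise some $h\in H\cap EF_i$ has the same non-trivial image as $x_i$ in $EF_i/EF_{i-1}\cong V$. This is impossible, because $\partial^k(h)=1$ for large $k$ while $\partial$ is injective on $V$.

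The groups $HEF_j$ form a chain of overgroups of $HE$. So $1$ and the $\ell$ elements $x_i$ lie in distinct double cosets of $HE$. They have the required property by Step 2.

\Step{4}{Let $N$ be the product of an $H$-orbit of $r$ components not centralized by $Y$. Then there is $z\in Y$ with $[z,H]\le\bC_G(N)$ such that $H$ has at least $r$ orbits on the non-identity elements of $\cE_{N/\bZ(N)}(z)$.}

Write $\bar N=N/\bZ(N)=S_1\times\dots\times S_r$, with the $S_i$ simple. Choose $z\in Y$ whose image in $H/\bC_Y(N)$ is central and of prime order $p$. As $N$ is perfect, $z$ induces an automorphism of order $p$ on $\bar N$. It commutes with the action of $H$, so it normalizes all of the $S_i$ or none of them. The \emph{weight} of an element of $\bar N$ is its number of non-trivial coordinates. Conjugation by $H$ preserves weights and orders.

\smallskip
{\it Case 1:} $z$ normalizes every $S_i$. Then it acts non-trivially on each of them. Baer's theorem, applied in the subgroup of $\Aut(S_i)$ generated by $S_i$ and the image of $z$, gives $\cE_{S_i}(z)\ne\{1\}$. So $\cE_{\bar N}(z)=\prod_i\cE_{S_i}(z)$ has elements of all weights $1,\dots,r$.

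\smallskip
{\it Case 2:} $z$ permutes the $S_i$ in $r/p$ cycles of length $p$. Let $q\ne p$ be a prime divisor of $|S_1|$. We can choose subgroups $C_i\le S_i$ of order $q$ that are permuted by $z$. Then $V=\prod_iC_i$ is the permutation module $\mathbb F_q^{\,r}$ for $\langle z\rangle$. The subgroup $[V,z]$ consists of the vectors whose coordinates add up to $0$ on each cycle. It contains no non-zero fixed point of $z$, so it lies in $\cE_{\bar N}(z)$. By Burnside's $p^aq^b$-theorem, there are at least two choices for $q$.

If $p=2$, each choice gives elements of order $q$ and of weights $2,4,\dots,r$, and we get $r$ orbits. If $p$ is odd, first take $q$ odd. On a single cycle, every weight $2,\dots,p$ is obtained by combining blocks $(1,-1)$ and $(1,1,-2)$. Every integer $j$ with $2\le j\le r$ is a sum of $\lceil j/p\rceil$ such weights. This gives $r-1$ orbits, and a second prime gives one more.

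\Step{5}{There is a set $\mathcal B$ of $m+1$ elements of $E$, lying in distinct double cosets of $HF$, with the following property: if $y\in\mathcal B$, $h\in H$ and $y^h\in HFy$, then $y^h\in Z_0y$.}

For each $N$ and $z$ as in Step 4, choose $r$ elements of $\cE_N(z)$ whose images in $\bar N$ are non-trivial and pairwise not $H$-conjugate. Let $\mathcal B$ consist of all these elements and $1$. The last property holds by Step 2. Since $HFyHF=\bigcup_{h\in H}HFy^h$, Step 2 also shows that the elements chosen for a fixed $N$ lie in distinct double cosets of $HF$.

Let $y$ be one of them. If $y\in H\bC_G(N)$, then the actions of $y$ and $z$ on $N$ commute, so $\partial(\bar y)=1$. Then $\bar y=1$ because $\bar y\in\cE_{\bar N}(z)$, which is not the case. So $y$ lies outside the subgroup $H\bC_G(N)$, and this subgroup contains $HF$ and all components not in $N$. Thus the double coset of $y$ contains no other element of $\mathcal B$.

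\Final

Let $g=xy$ with $x\in\mathcal A$ and $y\in\mathcal B$. The double coset $HEgHE$ determines $x$, and $HFgHF$ determines $y$. So these $(\ell+1)(m+1)$ products lie in distinct double cosets of $H$.

Suppose that $h\in H$ and $g^h\in Hg$. Reducing modulo $E$ and modulo $F$, we get $x^h\in HEx$ and $y^h\in HFy$. By Steps 3 and 5, $g^h\in Z_0g$. Hence $g^hg^{-1}\in H\cap Z_0=1$, and $g$ is good. Theorem A now follows from Lemma \ref{mackey}. \qed

\section{Proof of Theorem C}

Again only the inequality remains. We keep the notation of Section 5, where now $Y=H$, and we may assume that $\gamma$ is irreducible. If $n=0$, then Theorem A applies. So let $X_1,\dots,X_n$ be the components of $G$, with $n\ge1$. As in \cite[Section 5]{HMNT}, we first arrange that the inducing subgroup meets $E$ in a central product.

Let $A_i\le\Aut(X_i)$ be the nilpotent group induced by $\bN_H(X_i)$, and let $D_i$ be the group of those elements of $X_i$ whose inner automorphism lies in $A_i$. Then $D=D_1\cdots D_n$ is normalized by $H$, and it contains $Z$ and $H\cap E$. Put $K=HD$. Then $K\cap E=D$, the group $\bN_K(X_i)$ still induces $A_i$ on $X_i$, and $K$ induces a nilpotent permutation group on the set of components.

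Since $H\cap Z_0=1$, we can extend $\gamma$ to a character of $HZ_0$ with $Z_0$ in its kernel. Let $\delta\in\Irr(K)$ lie over this extension. As $Z_0\trianglelefteq K$, we have $Z_0\le\ker\delta$. Let $\lambda\in\Irr(D)$ lie under $\delta$, let $T$ be its stabilizer in $K$, and let $W$ be a right $\C T$-module affording the Clifford correspondent of $\delta$ over $\lambda$. Since $\delta$ is a constituent of $\gamma^K$,
\begin{equation}\label{hom}
[\gamma^G,\gamma^G]\ge[\delta^G,\delta^G]=\dim\operatorname{Hom}_T(W,\,W\otimes_{\C T}\C G).
\end{equation}
Let $\mathcal F=(e_\lambda\C E)^T$, where $T$ acts by conjugation.

\Step{1}{We have $\dim\mathcal F\ge f(n)$.}

As $D$ is a central product of the $D_i$, the restriction $\lambda_{D_i}$ has a unique irreducible constituent $\lambda_i$. Moreover $\lambda(1)=\prod_i\lambda_i(1)$ and $e_\lambda=e_{\lambda_1}\cdots e_{\lambda_n}$. Multiplication gives a surjective linear map
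\[
e_{\lambda_1}\C X_1\otimes\dots\otimes e_{\lambda_n}\C X_n\longrightarrow e_\lambda\C E.
\]
It is bijective, because both sides have dimension $\lambda(1)^2|E:D|$.

The group $T$ permutes the spaces $e_{\lambda_i}\C X_i$ as it permutes the components. The group induced by $\bN_T(X_i)$ on $X_i$ fixes $\lambda_i$ and lies between $D_i/\bZ(X_i)$ and $A_i$. By Theorem \ref{qs}, it fixes three linearly independent elements $a_{i,1},a_{i,2},a_{i,3}$ of $e_{\lambda_i}\C X_i$. Choose these for one $i$ in each $T$-orbit, and transport them by $T$ to the other indices.

Since the $X_i$ commute with one another, $T$ permutes the $3^n$ linearly independent products $a_{1,j_1}\cdots a_{n,j_n}$ as it permutes the maps $i\mapsto j_i$. The orbit sums lie in $\mathcal F$, and Lemma \ref{colors} applies.

\Step{2}{If $0\ne a\in e_\lambda\C E$, then $w\otimes a\ne0$ for some $w\in W$.}

Write $a=\sum_ga_gg$, where $g$ runs over a right transversal of $D$ in $E$ and $a_g\in e_\lambda\C D$. Then $w\otimes a=\sum_gwa_g\otimes g$. The cosets $Tg$ are distinct because $T\cap E=D$, and the simple algebra $e_\lambda\C D$ acts faithfully on $W$. The claim follows.

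\Final

Let $\mathcal A$ be the set from Step 3 of Section 5. For $x\in\mathcal A$, let $\hat x\in\C F$ be the sum of the $H$-conjugates of $x$. It commutes with $H$ and with $E$, hence with $T$. So for $a\in\mathcal F$, the map
\[
\varphi_{x,a}\colon W\to W\otimes_{\C T}\C G,\qquad w\mapsto w\otimes a\hat x,
\]
is a $T$-homomorphism. Its image lies in $W\otimes\C[HExHE]$. These subspaces are independent as $x$ runs over $\mathcal A$.

Fix $x$, decompose $W\otimes_{\C T}\C G$ according to the right cosets of $HE$, and consider the summand that belongs to $HEx$. Only the conjugates $x^h\in HEx$ contribute to this part of $\varphi_{x,a}(w)$. Each of them has the form $cx$ with $c\in Z_0$, and $ac=a$ because $Z_0\le\bZ(E)\cap\ker\lambda$. So this part of $\varphi_{x,a}(w)$ is a positive integer multiple of $w\otimes ax$. By Step 2, the linear map $a\mapsto\varphi_{x,a}$ is injective.

The right-hand side of \eqref{hom} is therefore at least $|\mathcal A|\dim\mathcal F\ge(\ell+1)f(n)$. \qed

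\end{document}
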